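\documentclass[amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Ft}{\widetilde{\mathcal F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{When one is enough: key symmetries of general evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou and Jia proposed that one nonlocal symmetry can guarantee integrability, and illustrated the idea with the Korteweg-de Vries and Boussinesq equations. We prove a version of this proposal for equations of arbitrary order that are not known in advance to be integrable. Let a scalar evolution equation be an analytic conservation law regular at zero, or a homogeneous polynomial equation of positive weight. Then one time-independent nonlocal symmetry of order at most one, without local invariants, forces the existence of a formal recursion operator. No Lax pair, spectral parameter or Hamiltonian structure is assumed. The same symmetry generates infinitely many nonlocal symmetries, and a version for systems covers equations of Boussinesq type. The hypotheses hold automatically for a class of residual symmetries that includes the Korteweg-de Vries one. An example shows that the condition on invariants cannot be dropped.
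\end{abstract}
\maketitle

The word ``integrable'' has several working meanings. A model may have a Lax pair \cite{Lax}, pass the Painlev\'e test \cite{WTC}, or carry infinitely many symmetries produced by a recursion operator \cite{Olver}. The classification of evolution equations rests on a further meaning, the existence of a formal recursion operator \cite{MSY,MSS}. This property amounts to an infinite chain of conditions, the canonical conservation laws. We call a scalar equation that has it \emph{formally integrable}.

Lou and Jia \cite{LJ} asked whether a single symmetry can replace such infinite requirements. From the residual symmetries \cite{Lou} of the Korteweg-de Vries (KdV) and Boussinesq equations they recovered recursion operators and Lax pairs. Both derivations use explicit formulas of a known integrable model, and a key symmetry is defined there by the success of the derivation. This leaves a basic question: which property of one nonlocal symmetry forces an \emph{unknown} equation to be integrable?

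For local symmetries the corresponding question is the conjecture of Fokas \cite{Fokas}. It holds for homogeneous scalar equations of positive weight \cite{SW}. For systems one local symmetry is not always enough \cite{BSW}, and positive results for some two-component classes are recent \cite{MNW,Shi}. For nonlocal symmetries we know only of constructions that are carried out model by model, such as those of recursion operators and Lax pairs in \cite{LJ,HKP,Serg} and of finite transformations in \cite{Hao}. Some extra hypothesis is to be expected, because Miura-type substitutions also occur for nonintegrable equations \cite{Sok,Startsev}.

Consider an evolution system
\begin{equation}
u_t=K(u,u_1,u_2,\ldots),\qquad u=(u^1,\ldots,u^m),\qquad u_j=\partial_x^ju, \label{eq}
\end{equation}
with total derivatives $D=D_x$ and $D_t$. We work on a polydisc in the variables $u_j$. Let $\A$ be the ring of analytic functions on it that depend on finitely many variables, and let $K\in\A^m$. Let $\F\supset\A$ be the field of meromorphic germs at one of its points. These \emph{local} functions do not contain $x$ or $t$. A local function killed by $D$ is constant, and $1\notin D\F$. If $h\in\A$ and $\delta h/\delta u=0$, then $h\in\mathbb C+D\A$.

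A prime denotes the linearization, $h'=\sum_j(\partial h/\partial u_j)D^j$. Operators are formal series in $D^{-1}$, dots stand for terms of lower order, and $\res$ is the coefficient of $D^{-1}$. The residue of a commutator of scalar operators is a total derivative \cite{Olver}. A \emph{formal recursion operator} is an operator $R$ of order one, with local coefficients, such that
\begin{equation}
D_tR=[K',R]. \label{ro}
\end{equation}
For $m=1$, Eq.~\eqref{ro} is the compatibility condition of the formal Lax pair $R\varphi=\lambda\varphi$, $\varphi_t=K'\varphi$, and every $\res R^j$ is a conserved density.

We always assume that \eqref{eq} is nondegenerate. This means that, after conjugation by some $\diag(D^{s_1},\ldots,D^{s_m})$, we have $K'=\Sigma D^n+\cdots$ with $n\ge2$, where $\Sigma$ is diagonalizable over $\A$ and its eigenvalues $k_i^n$, $k_i\in\A$, are everywhere distinct and nonzero. The formal diagonalization theorem \cite{MSY} then gives an invertible operator $T$ over $\A$ with
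\begin{equation}
\Phi:=T^{-1}(K'T-D_tT)=\diag(\Phi_1,\ldots,\Phi_m),\qquad \Phi_i=(k_iD)^n+\cdots. \label{diag}
\end{equation}
We call the indices $i$ \emph{branches}. A scalar equation has one branch, with $T=1$ and $\Phi=K'$.

Nonlocal variables are introduced by a covering \cite{KV}, that is, a finite compatible system
\begin{equation}
w_x=X(w,u,u_1,\ldots),\qquad w_t=Y(w,u,u_1,\ldots), \label{cov}
\end{equation}
which may be nonlinear. Parameters, and $x$ itself, may be included among the $w$. Let $\Ft$ be the field of meromorphic germs in $w$ and the $u_j$. A \emph{nonlocal symmetry} is a solution $\sigma\in\Ft^m$ of $D_t\sigma=K'\sigma$. We take the base point where $X$, $Y$ and $\sigma$ are analytic. The derivation $E_\sigma h=h'\sigma$ maps $\F$ to $\Ft$ and commutes with $D$ and $D_t$. For $h\in\Ft$ the prime is taken with $w$ frozen, and the full linearization is
\begin{equation}
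h^\sharp=h'+h_w(D-X_w)^{-1}X'.\label{sharp}
\end{equation}
Put $\ell=\sigma^\sharp$ and $\Lambda=T^{-1}(\ell T-E_\sigma T)$. We show below that $\Lambda=\diag(\Lambda_1,\ldots,\Lambda_m)$. We call $\sigma$ a \emph{key symmetry} if it has the following three properties.
\begin{itemize}
\item[(K1)] It is time independent: if $c\in\Ft$ and $Dc=0$, then $D_tc=0$.
\item[(K2)] It has order at most one: $\Lambda_i=a_iD+\cdots$, where $a_i$ may vanish.
\item[(K3)] It has no local invariants: for each $i$, no nonconstant analytic function $g(u,u_1,\ldots)$ satisfies $E_\sigma g=a_iDg$ on an open set.
\end{itemize}
The essential condition is (K3). Suppose that a scalar equation is obtained from an evolution equation for $f$ by a substitution $u=U(f,f_x,\ldots;\lambda)$, and that $\sigma$ comes from a M\"obius symmetry of $f$, as a residual symmetry does. Then $\Ft$ consists of the local functions of $f$ and $\lambda$, which gives (K1). The order of $\sigma$ in $f$ is at most that of $U$, so $\ord\ell\le0$, which gives (K2) with $a=0$.

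In this letter we prove that such a symmetry is enough for two large classes of equations.
\begin{itemize}
\item[(C)] The polydisc is centred at the origin, and $K$ is a total $x$-derivative plus terms of degree at least three.
\item[(H)] The equation is scalar, and $K$ is $u_n$ plus nonlinear polynomial terms. It is homogeneous when $u_j$ has weight $\nu+j$, for some $\nu>0$. The polydisc is the whole space.
\end{itemize}
Class (C) needs neither polynomiality nor homogeneity. Class (H) is that of \cite{SW}.

\emph{Theorem 1. Let \eqref{eq} belong to (C) or (H) and have a key symmetry. Then in at least one branch there is an operator $L=k_iD+\cdots$ over $\A$ with $D_tL=[\Phi_i,L]$. Hence $T\diag(0,\ldots,L,\ldots,0)T^{-1}$ is a formal recursion operator. In particular, a scalar equation of either class with a key symmetry is formally integrable.}

The idea is that an obstruction to \eqref{ro}, together with all its time derivatives, is conserved by $\sigma$. So a failure of integrability would give $\sigma$ conservation laws of unbounded order, and these produce the missing operator. The passage from two conservation laws to a formal recursion operator is due, for local flows, to Svinolupov and Sokolov \cite{SS,MSS}. Here we extend it to nonlocal flows.

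We first derive a zero curvature equation. The map $\sharp$ obeys the chain rule and satisfies $(Dh)^\sharp=D\circ h^\sharp$, as one checks on $u_j$ and $w$. The defect
\[
N(h)=(D_th)^\sharp-D_t(h^\sharp)-h^\sharp K'
\]
has the same two properties and vanishes on local functions. Hence $D\circ N(w)=N(X)=X_wN(w)$. Since $D-X_w$ is invertible, $N=0$. Applying $\sharp$ to $D_t\sigma=K'\sigma$ now gives $D_t\ell-E_\sigma K'=[K',\ell]$. After the gauge transformation $T$ this reads
\begin{equation}
D_t\Lambda-E_\sigma\Phi=[\Phi,\Lambda]. \label{zc}
\end{equation}
An off-diagonal entry satisfies $D_t\Lambda_{ij}=\Phi_i\Lambda_{ij}-\Lambda_{ij}\Phi_j$. Because $k_i^n\ne k_j^n$, comparison of orders gives $\Lambda_{ij}=0$.

When working in one branch we drop its index and write
\[
\Delta_tP=D_tP-[\Phi,P],\qquad \Delta_\sigma P=E_\sigma P-[\Lambda,P],\qquad Z=E_\sigma-aD.
\]
By \eqref{zc}, the derivations $\Delta_t$ and $\Delta_\sigma$ commute on local operators, and $\Delta_\sigma\Phi=D_t\Lambda$ has order at most $1<n$. Since $\Delta_\sigma$ does not raise orders, it follows that $\ord\Delta_\sigma(kD)\le0$, that is, $Zk=-kDa$. Therefore, for $P=p(kD)^e+\cdots$,
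\begin{align}
\Delta_tP&=-nk\,(Dp)\,(kD)^{e+n-1}+\cdots,\label{lt}\\
\Delta_\sigma P&=(Zp)\,(kD)^e+\cdots.\label{ls}
\end{align}

Now try to solve $\Delta_tL_0=0$ over $\A$, starting from $L_0=kD$. At each stage, unless we have already succeeded,
\begin{equation}
\Delta_tL_0=k\theta\,(kD)^s+\cdots,\qquad s\le n-1,\qquad 0\ne\theta\in\A. \label{obs}
\end{equation}
If $\theta=nDp$ with $p\in\A$, adding $p(kD)^{s-n+1}$ to $L_0$ lowers $s$, by \eqref{lt}. In class (H) we choose $p$ homogeneous. Either this process yields the operator of Theorem 1, or it stops at some $\theta\notin D\A$. We call this $\theta$ the \emph{obstruction} of the branch.

\emph{Lemma 1. Let $L_0=kD+\cdots$, and let $P$ be an operator over $\Ft$ with $\ord P\le0$. Suppose that $\Delta_tL_0$ and $\Delta_tP$ have order at most $s$. Then the coefficient of $(kD)^s$ in $\Delta_tP$ lies in $kD\Ft$. If $P$ is local, it lies in $kD\F$.}

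\emph{Proof.} Let $P=c(kD)^e+\cdots$ with $e\le0$. If $e+n-1>s$, then $Dc=0$ by \eqref{lt}, and $D_tc=0$ by (K1). So $\Delta_t(cL_0^e)$ has order at most $s+e-1<s$, and subtracting $cL_0^e$ from $P$ does not change the coefficient in question. After finitely many steps $\ord P\le s-n+1$, and \eqref{lt} gives the claim. $\square$

Apply Lemma 1 to $P=\Delta_\sigma L_0$, with $L_0$ as in \eqref{obs}. We have $\Delta_tP=\Delta_\sigma\Delta_tL_0=Z(k\theta)(kD)^s+\cdots$ and $Z(k\theta)=k\,(E_\sigma\theta-D(a\theta))$. Thus $E_\sigma\theta\in D\Ft$. Differentiating in time gives
\begin{equation}
E_\sigma(D_t^r\theta)\in D\Ft,\qquad r=0,1,2,\ldots. \label{cons}
\end{equation}

\emph{Lemma 2. Let $h$ be local with $E_\sigma h\in D\Ft$, and put $\omega=\delta h/\delta u$ and $H=\omega'$. Then the order of $E_\sigma H+H\ell+\ell^\dagger H$ has an upper bound that does not depend on $h$.}

\emph{Proof.} Integration by parts gives $\omega\cdot\sigma=DJ$ with $J\in\Ft$. Put $p=\partial J/\partial w$. If $w$ is regarded as a free function of $x$, then $\omega\cdot\sigma+p\cdot(w_x-X)$ is the total derivative of $J$. Take its variational derivative in $u$, set $w_x=X$, and use $H^\dagger=H$. This gives the first of the identities
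\begin{equation}
H\sigma+\sigma'^\dagger\omega-X'^\dagger p=0,\qquad (D+X_w^{\top})p=\sigma_w^{\top}\omega. \label{two}
\end{equation}
The second is the derivative of $\omega\cdot\sigma=DJ$ in $w$.

Write $\approx$ for equality up to an operator whose order is bounded independently of $h$. For a fixed differential operator $Q$ and any vector $b$ we have $(Qb)^\sharp\approx Qb^\sharp$, since the remaining terms are linearizations of the coefficients of $Q$ multiplied by functions. Also $(H\sigma)^\sharp=E_\sigma H+H\ell$. Applying $\sharp$ to \eqref{two}, we obtain
\[
E_\sigma H+H\ell+\sigma'^\dagger H-X'^\dagger p^\sharp\approx0,\qquad p^\sharp\approx(D+X_w^{\top})^{-1}\sigma_w^{\top}H.
\]
By \eqref{sharp}, $\ell^\dagger=\sigma'^\dagger-X'^\dagger(D+X_w^{\top})^{-1}\sigma_w^{\top}$, and the lemma follows. $\square$

Call $h\in\A$ \emph{tame} if the variational derivatives of $D_t^rh$, $r\ge0$, have bounded differential order. The next statement holds for every nondegenerate system, inside or outside (C) and (H).

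\emph{Proposition. Suppose that \eqref{eq} has a key symmetry and an obstruction that is not tame. Then in some branch there is a local operator $L=kD+\cdots$ with}
\begin{equation}
\Delta_\sigma L=0,\qquad \Delta_tL=\sum_{i\le1}c_iL^i,\qquad c_i\in\mathbb C. \label{noniso}
\end{equation}

\emph{Proof.} By \eqref{cons}, Lemma 2 applies to every $h=D_t^r\theta$. The corresponding operators $B=T^\dagger HT$ have unbounded order. On the other hand,
\[
E_\sigma B+B\Lambda+\Lambda^\dagger B=T^\dagger(E_\sigma H+H\ell+\ell^\dagger H)T
\]
has order at most some fixed $b$. Choose a position $(i,j)$ at which the entries of the operators $B$ have unbounded order, and work in branch $j$. Given $N\ge1$, take two such entries $B_1,B_2$ with $N+b\le\ord B_1<\ord B_2$. Put
\[
P=B_1^{-1}B_2,\qquad C_\alpha=E_\sigma B_\alpha+B_\alpha\Lambda_j+\Lambda_i^\dagger B_\alpha\quad(\alpha=1,2).
\]
Then $P$ has order $d>0$, and $\Delta_\sigma P=B_1^{-1}(C_2-C_1P)$ has order at most $d-N$. By \eqref{ls} and (K3), we can rescale $P$ by a constant so that $P=(kD)^d+\cdots$. Its root $L_N=P^{1/d}=kD+\cdots$ is local. The Leibniz rule gives $\ord\Delta_\sigma P=d-1+\ord\Delta_\sigma L_N$, so $\ord\Delta_\sigma L_N\le1-N$.

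We need an expansion rule. Let $Q$ and $M=kD+\cdots$ be local, with $\ord Q\le e$, $\ord\Delta_\sigma Q\le r$ and $\ord\Delta_\sigma M\le r-e+1$. Then there are constants $b_i$ with
\begin{equation}
\ord\Big(Q-\sum_{r<i\le e}b_iM^i\Big)\le r. \label{exp}
\end{equation}
Indeed, as long as the remainder has order $i>r$, its coefficient of $(kD)^i$ is constant by \eqref{ls} and (K3). We remove it with a multiple of $M^i$, and $\ord\Delta_\sigma M^i\le r$.

Use \eqref{exp} with $Q=L_N$, $M=L_{N+1}$ and $r=1-N$, and replace $L_{N+1}$ by the sum that appears there. This keeps $\ord\Delta_\sigma L_{N+1}\le-N$ and makes $\ord(L_{N+1}-L_N)\le1-N$. Doing so for $N=1,2,\ldots$, we obtain a limit $L=kD+\cdots$ with $\Delta_\sigma L=0$.

Since $\ord\Delta_\sigma\Phi\le1$, rule \eqref{exp} shows that $\Phi$ differs from a polynomial in $L$ by an operator of order at most one. Hence $\ord\Delta_tL\le1$. Finally $\Delta_\sigma\Delta_tL=0$, so \eqref{exp} expands $\Delta_tL$ as in \eqref{noniso}. $\square$

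It remains to exclude tame obstructions and the constants $c_i$. For the first task we use the symbolic method \cite{GD,SW}, with a resonance argument in the spirit of \cite{ZS}.

\emph{Lemma 3. In classes (C) and (H) no obstruction is tame.}

\emph{Proof.} Write $\equiv$ for equality modulo $D\A$, and $h^{(d)}$ for the Taylor component of degree $d$. Evaluation at the origin kills $D\A$ and $D_t\A$, and maps scalar operators homomorphically to commuting Laurent series. Hence $\theta(0)=0$. Moreover $\theta\equiv D_t\rho$ for a canonical density $\rho\in\A$. For $s\ne0$, the residue of $\Delta_t(L_0^{-s})$ gives $\rho=-s^{-1}\res L_0^{-s}$. For $s=0$, the residue of $(\Delta_tL_0)L_0^{-1}$ gives $\rho=l/k$, where $L_0=kD+l+\cdots$.

In both classes $K^{(1)}=\Omega(D)u$ with $\Omega(0)=0$. Evaluating \eqref{diag} at the origin shows that, for large $\xi$, the matrix $\Omega(\xi)$ has distinct eigenvalues asymptotic to $k_i(0)^n\xi^n$. Densities of degree $d$, modulo total derivatives, are faithfully represented by their symbols. These are tensor-valued polynomials on the hyperplane $\xi_1+\cdots+\xi_d=0$. The linear flow acts on them by the matrix
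\[
G_d(\xi)=\sum_{\alpha=1}^d1\otimes\cdots\otimes\Omega(\xi_\alpha)^{\top}\otimes\cdots\otimes1 .
\]
For $d\ge2$ this matrix is diagonalizable on an open part of the hyperplane. So, as an operator on symbols, $G_d$ has the same kernel as all its powers. For $d\ge3$ this kernel is zero. Indeed, the eigenvalues have leading parts $\sum_\alpha k_{i_\alpha}(0)^n\xi_\alpha^n$, and each of these contains the monomial $\xi_1^{n-1}\xi_2$ once $\xi_d$ is eliminated.

Let $h$ be tame, let $h^{(d)}$ be its first component that is not a total derivative, and assume $d\ge2$. The degree $d$ component of $D_t^rh$ is $G_d^rh^{(d)}$ modulo total derivatives. By tameness these classes span a finite-dimensional space. An eigenvalue $\mu$ of $G_d$ on that space satisfies $\det(G_d(\xi)-\mu)=0$ on the whole hyperplane, and $\xi=0$ gives $\mu=0$. So a power of $G_d$ kills $h^{(d)}$. By the preceding paragraph,
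\begin{equation}
d=2,\qquad h^{(2)}\in\ker G_2,\qquad h^{(2)}\notin\operatorname{Im}G_2. \label{tame}
\end{equation}

Suppose now that $\theta$ is tame. Write $\rho^{(1)}\equiv c\cdot u$. Then $\theta^{(1)}\equiv0$ and $\theta^{(2)}\equiv G_2\rho^{(2)}+c\cdot K^{(2)}$. Since $\theta\not\equiv0$, statement \eqref{tame} applies to $\theta$. In class (C) we have $K^{(2)}\equiv0$, which contradicts \eqref{tame}.

In class (H), $G_2=(1+(-1)^n)\xi_1^n$. So \eqref{tame} forces $n$ to be odd, $G_2=0$ and $c\ne0$. By homogeneity,
\[
\theta^{(2)}\equiv cK^{(2)}\equiv\beta u_j^2,\qquad\beta\ne0,\qquad 2j=n-\nu .
\]
The density $D_t\theta$ is tame, and its components of degree at most two are total derivatives. Hence $D_t\theta\equiv0$, again by \eqref{tame}. If $j=0$, then $K=u_n+(\beta/c)u^2$ and $\theta\equiv\beta u^2$, so $D_t\theta\equiv2\beta^2u^3/c\not\equiv0$. Thus $j\ge1$.

The density $\rho$ has weight $1-s$ and contains $cu$, so $\nu=1-s$. Counting weights gives
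\[
L_0=D+\gamma uD^{1-\nu}+\cdots,\qquad K'=D^n+\alpha uD^{2j}+\cdots,
\]
where $\gamma\ne0$ because $c\ne0$. The coefficient of $D^{2j}$ in $\Delta_tL_0$ is $(\alpha-n\gamma)u_1$. It vanishes since $2j>s$, so $\alpha\ne0$. The cubic part of $D_t\theta\equiv0$ is
\[
2(-1)^j\beta u_{2j}K^{(2)}+G_3\theta^{(3)}\equiv0 .
\]
Apply $\partial/\partial u$, which commutes with $D$ and with the linear flow. Since $G_2=0$ and $\partial K^{(2)}/\partial u=\alpha u_{2j}$, we get $\alpha\beta u_{2j}^2\equiv0$, which is false. $\square$

\emph{Proof of Theorem 1.} Suppose that every branch has an obstruction. By Lemma 3 and the Proposition, some branch carries an operator $L$ satisfying \eqref{noniso}. Take $L_0$, $\theta$ and $s$ from \eqref{obs} in that branch, and put $r=\max(s,\ord\Delta_tL)$. Then
\[
\Delta_tL=c\,(kD)^r+\cdots,\qquad \Delta_tL_0=k\hat\theta\,(kD)^r+\cdots,
\]
where $c$ is a constant, $\hat\theta=\theta$ if $r=s$, and $\hat\theta=0$ otherwise. Lemma 1 with $P=L-L_0$ shows that $h=c/k-\hat\theta$ lies in $D\F$. As $h\in\A$ and $\delta h/\delta u=0$, we have $h\in h(0)+D\A$, with $h(0)=c/k(0)$. Since $1\notin D\F$, it follows that $c=0$. Then $r=s$ and $\theta=-h\in D\A$, a contradiction. $\square$

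The passage from one symmetry to infinitely many needs neither (C) nor (H). It uses an analogue of the characteristic Lie algebra of a hyperbolic equation \cite{LSS}.

\emph{Theorem 2. A scalar equation \eqref{eq} with a key symmetry has, for every $N$, a covering with $N$ linearly independent nonlocal symmetries.}

\emph{Proof.} Suppose first that the functions $D^j\sigma$ are linearly independent over $\F$. Take $N$ copies $w^{(1)},\ldots,w^{(N)}$ of the covering. The Wronskian of the symmetries $\sigma(w^{(i)})$ is then nonzero, as required.

Otherwise all $D^j\sigma$ lie in a finite-dimensional $\F$-space. Expand the vector field $Z=\sum_j(D^j\sigma-au_{j+1})\,\partial/\partial u_j$ in a Taylor series in $w$. Its coefficients $Z_\alpha$, together with $D$, span a finite-dimensional $\F$-space $\mathcal D_1$ of local vector fields. With $w$ frozen,
\begin{equation}
[D,E_\sigma]=-X\cdot\partial_wE_\sigma,\qquad [D_t,E_\sigma]=-Y\cdot\partial_wE_\sigma. \label{frozen}
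\end{equation}
So $\mathcal D_1$ is stable under commutation with $D$ and $D_t$. The same holds for the finite-dimensional spaces $\mathcal D_{r+1}=\mathcal D_r+[\mathcal D_r,\mathcal D_r]$.

We claim that their dimensions are unbounded. We have $(D^j\sigma)^\sharp=aD^{j+1}+\cdots$, and the second term of \eqref{sharp} has bounded order. Hence, for all large $M$, the fields $Z_\alpha$ act on functions of $u,\ldots,u_M$ alone. If all $\dim\mathcal D_r\le M$, the Frobenius theorem gives, near a generic point, a nonconstant $g(u,\ldots,u_M)$ killed by every $Z_\alpha$. This contradicts (K3).

Let $V=(V_1,\ldots,V_d)^{\top}$ be a basis of $\mathcal D_r$, and write $[D,V]=AV$ and $[D_t,V]=BV$. The Jacobi identity makes $z_x=-A^{\top}z$, $z_t=-B^{\top}z$ a compatible system. The field $z\cdot V$ commutes with $D$ and $D_t$, so it equals $E_\tau$ for the symmetry $\tau=z\cdot V(u)$. If $\tau=0$, then $z=0$. A fundamental matrix of the system therefore gives $d$ independent symmetries. $\square$

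We now turn to residual symmetries, beginning with those of KdV type. Put $q=f_{xx}/f_x$, and let $S=q_1-q^2/2$ be the Schwarzian derivative of $f$. A M\"obius invariant equation for $f$ gives an equation for $q$:
\begin{equation}
f_t=f_xF(S,S_1,\ldots),\qquad q_t=D(D+q)F. \label{mob}
\end{equation}
The transformation $f\to1/f$ sends $q$ to $q-2f_x/f$. Suppose that $u=U(q,\ldots,q_p)$, with $U$ a polynomial, maps \eqref{mob} to \eqref{eq}. Then $u$ is sent to a polynomial in $1/f$, the truncated Painlev\'e expansion. The coefficient of $1/f$ is $-2\sigma$, where $\sigma=U'(f_x)$ is the residual symmetry.

\emph{Theorem 3. Give $q_j$ the weight $j+1$. Let $U$ be $q_p$ plus nonlinear terms, homogeneous of weight $p+1\ge2$. Then the residual symmetry is either zero or a key symmetry.}

\emph{Proof.} The covering has $w=(f_x,q,\ldots,q_{p-1})$, and only (K3) remains to be checked. We use two coordinate systems,
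\begin{equation}
\mathbb C[q,q_1,\ldots]=\mathbb C[u,u_1,\ldots][q,\ldots,q_{p-1}]=\mathbb C[S,S_1,\ldots][q]. \label{rings}
\end{equation}
Let $\partial_q$ be the derivative in the last one. The variation $f_x$ of $q$ leaves $S$ unchanged, so $E_\sigma u_j=f_x\partial_qu_j$. From $Dq=S+q^2/2$ we get $[D,\partial_q]=-q\partial_q$.

Expand $E_\sigma/f_x$ in monomials in $q,\ldots,q_{p-1}$. The coefficients are homogeneous polynomial vector fields in the $u_j$. Let $\mathcal W$ be the span, over $\mathbb C(u,u_1,\ldots)$, of these fields and their iterated commutators. By \eqref{frozen} it is stable under commutation with $D$.

Suppose that $\sigma\ne0$ has a nonconstant invariant $g$. Then $\mathcal W$ kills all $D^jg$, so it has finite dimension $r\ge1$. Take the exterior product of a homogeneous polynomial basis and divide by the greatest common divisor of its components. This gives an $r$-vector $\Pi$ with coprime components, and $[D,\Pi]=\chi\Pi$. By coprimality $\chi$ is a polynomial in the $u_j$. It has weight one, while every $u_j$ has weight at least two. Hence $[D,\Pi]=0$.

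Let $\pi$ denote the restriction of a vector field in the $q_j$ to functions of the $u_j$. Consider the rational vector fields whose restrictions are combinations of elements of $\mathcal W$. They form a space of dimension $r+p$. It contains $\partial_q$ and is closed under commutators and under commutation with $D$. Choose a basis $\partial_q,\eta_1,\eta_2,\ldots$ of it with $\eta_\alpha(q)=0$ and $\eta_\alpha(S_{j_\beta})=\delta_{\alpha\beta}$, for suitable indices $j_\beta$. The field $[\partial_q,\eta_\alpha]$ lies in this space and kills $q$ and all $S_{j_\beta}$, so it is zero. Thus $\eta_\alpha$ does not depend on $q$. Modulo $\partial_q$,
\[
[D,\eta_\alpha]=-\sum_\beta\eta_\alpha(S_{j_\beta+1})\,\eta_\beta ,
\]
and the coefficients here do not depend on $q$ either.

For each exterior product $\eta_I$ of $r-1$ of the $\eta_\alpha$, write $\pi(\partial_q\wedge\eta_I)=\mu_I\Pi$. Not all $\mu_I$ vanish, since $\pi\partial_q\ne0$ and the image of $\pi$ contains $\mathcal W$. By \eqref{rings} and Gauss's lemma, the components of $\Pi$ stay coprime in $\mathbb C(S,S_1,\ldots)[q]$. So the $\mu_I$ are polynomials in $q$. Commuting with $D$ gives
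\[
D\mu_I=-q\mu_I+\sum_JA_{IJ}\mu_J ,
\]
with $A_{IJ}$ independent of $q$. Let $e\ge0$ be the largest degree of the $\mu_I$ in $q$. Since $Dq=S+q^2/2$, the coefficients of $q^{e+1}$ give $e/2=-1$, which is impossible. $\square$

So every scalar equation of class (C) or (H) with a nonzero residual symmetry of this form is formally integrable, whatever its order. For KdV the substitution used in \cite{LJ} is $u=\lambda-\frac12(q_1+\frac12q^2)$. Up to an affine change of $u$ it satisfies Theorem 3, so one fixed value of $\lambda$ already gives a key symmetry. The substitutions $q_1+q^2$ and $q_1+\frac14q^2$ of the Sawada-Kotera and Kaup-Kupershmidt equations \cite{Weiss} are covered too. For $p=1$, condition (K3) is the classical absence of integrals for Klein-Gordon equations with two exponentials \cite{ZhS}.

For weight one the conclusion fails, and with it the unrestricted claim that a residual symmetry implies integrability. The following example belongs to the families studied in \cite{Sok,Startsev}. Take $U=q$ and $F=S+S^2$, so that
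\begin{equation}
q_t=D(D+q)(S+S^2). \label{counter}
\end{equation}
This polynomial equation is in class (C), with $k=(1+2S)^{1/3}$. It has the auto-B\"acklund transformation $q\to q-2f_x/f$ and the residual symmetry $f_x$. Conditions (K1) and (K2) hold, but $S$ is an invariant. A formal recursion operator $R$ would make $1/k$ a conserved density, because $\res R^{-1}$ is a nonzero constant multiple of it. However $S_t=D^3F+2SDF+S_1F$, and modulo total derivatives
\[
D_t(1/k)\equiv b(F)D^3F\equiv\tfrac12b_{FF}\,(DF)^3,\qquad b(F)=-\tfrac23(1+4F)^{-2/3}.
\]
The variational derivative of the last density in $F$ contains the nonzero term $-3b_{FF}\,DF\,D^2F$. The one in $q$ is obtained from it by applying $-(D+q)\circ(1+2S)$, which kills no nonzero local function. So \eqref{counter} is not formally integrable, and (K3) cannot be removed from Theorem 1.

As a second application, consider the systems of Boussinesq type
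\begin{equation}
u_t=v_x,\qquad v_t=DF(u,\ldots,u_{2n-2}),\qquad \frac{\partial F}{\partial u_{2n-2}}(0)\ne0, \label{bq}
\end{equation}
with $n\ge2$ and $F$ analytic near the origin. Conjugation by $\diag(1,D^{n-1})$ shows that they are nondegenerate near the origin, with eigenvalues $\pm(\partial F/\partial u_{2n-2})^{1/2}$. They belong to (C). The reflection $(t,v)\to(-t,-v)$ preserves \eqref{bq} and exchanges the two eigenspaces. Adding the operator of Theorem 1 to its reflection, we conclude that \emph{a system \eqref{bq} with a key symmetry has a formal recursion operator of order one in both branches}.

The Boussinesq equation of \cite{LJ} has $F=\frac13(u_2+4u^2)$. Let
\[
\mathcal L=D^3+2uD+u_1-\mathrm iv,\qquad \mathcal L\psi=\lambda\psi,\qquad \psi_t=\mathrm i\left(\psi_{xx}+\tfrac43u\psi\right),
\]
and let $\phi$ solve the adjoint system. We count $\lambda$ among the $w$. The symmetry $(f_{xx},f_{xt})$ with $f_x=\psi\phi$ is the squared eigenfunction symmetry \cite{Oevel},
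\[
\sigma=(\sigma^u,\sigma^v)=\big((\psi\phi)_x,\ \mathrm i(\psi_{xx}\phi-\psi\phi_{xx})\big).
\]
We check that it is a key symmetry in our sense.

In the variables $(\psi,\psi_x,\psi_{xx}+u\psi)$, the matrix of the $x$-equation depends only on $u,v,\lambda$, and for fixed $\lambda$ its values generate $\mathfrak{sl}_3$. A function killed by $D$ is therefore a function of $\lambda$ and of the pairing between $\psi$ and $\phi$. Both are constant in time, which gives (K1). The rows $\psi^\sharp$ and $\phi^\sharp$ have orders at most $(-2,-3)$. So $\ell$ has negative order after conjugation by $\diag(1,D)$, which gives (K2) with $a_i=0$.

For (K3), let $g'=(P,Q)$ and $P\sigma^u+Q\sigma^v=0$. This identity is polynomial in $w$, so it holds for the formal solutions
\[
\psi=e^{\kappa x}(1+O(\kappa^{-1})),\qquad \phi=e^{-\zeta\kappa x}(1+O(\kappa^{-1})),\qquad \lambda=\kappa^3,\quad\zeta=e^{\pm2\pi\mathrm i/3}.
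\]
With $\mu=(1-\zeta)\kappa$, these give $\sigma\sim(\mu,\mp\mu^2/\sqrt3)\,e^{\mu x}$. The leading terms cannot cancel for both signs unless $P=Q=0$, so $g$ is constant.

To summarize, conditions (K1)--(K3) single out key symmetries without reference to integrability. In classes (C) and (H), one such symmetry implies the whole chain of canonical conservation laws for a scalar equation of any order, and the same is true for the systems \eqref{bq}. Where formally integrable equations have been classified, this identifies the model. For instance, an equation $u_t=u_3+F(u,u_1,u_2)$ of either class with a key symmetry is equivalent to a member of the Svinolupov-Sokolov list, by Theorem 1 of \cite{MS}. In the other direction, a scalar equation of either class that fails one canonical condition has no key symmetry in any finite-dimensional covering.

Several questions remain open. Our recursion operator is a formal series, and the symmetries of Theorem 2 are in general nonlocal; we have not proved that a closed-form operator or a local hierarchy always follows. For general systems, Theorem 1 controls one branch only. Outside (C) and (H) the Proposition still applies, but we have not excluded tame obstructions. Finally, the argument uses operators in one space variable, so it does not address the $(2+1)$-dimensional problem raised in \cite{LJ}.

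\end{document}
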